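\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\let\impl\supset
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Qm}{\mathsf{Q}^{-}}
\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\oper}{{\bigcirc}}
\newcommand{\CD}{({\forall}{\lor})}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}

\title{Decidable and Undecidable\\ Quantified Propositional Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine all normal extensions of $\lo{S4}$ whose calculus with
propositional quantifiers and the Barcan formula is decidable. They are the
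logics of \emph{finite type}: in their finite rooted frames, boundedly many
sets occur as the set of strict successors of a point, and boundedly many
clusters are large. The same criterion holds for intermediate logics of
finite depth with the constant domain axiom. Without this axiom, the calculus
of every intermediate logic not of finite type is undecidable; this includes
G\"odel-Dummett logic.
\end{abstract}

\section{Introduction}

Around 1970, Bull~\cite{bull} and Fine~\cite{fine} began the systematic study
of modal logics with quantifiers over propositions. Fine showed that
quantified $\lo{S5}$ is decidable, and that the quantified formulas valid on
all Kripke frames for $\lo{S4}$ cannot be axiomatized. Intuitionistic logic
behaves like $\lo{S4}$. Its quantified calculus is undecidable, with or
without the constant domain axiom $\CD$, by results of Gabbay~\cite{gabbay},
L\"ob~\cite{loeb} and Sobolev~\cite{sobolev}. Kremer~\cite{kremer} showed that
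the quantified logic of its Kripke frames is not axiomatizable.

A continuum of logics lies above $\lo{S4}$ and above intuitionistic logic, and
some of them have decidable quantified versions. Baaz and Veith~\cite{bv}
proved this for the G\"odel logic on $[0,1]$, and Baaz, Ciabattoni and
Zach~\cite{bcz} for the intersection of the finite-valued G\"odel logics. Both
logics are axiomatized by extensions of the calculus that consists of
G\"odel-Dummett logic $\lo{LC}$, the usual quantifier rules, and $\CD$.
Zach~\cite{zach} obtained decidability on trees, and Fritz~\cite{fritz} on
frames which have boundedly many points up to duplication.

As is pointed out in~\cite{bcz}, it is generally unclear whether a quantified
propositional logic will be decidable. The question has a precise form for
every logic $L$, since $L$ determines a calculus $\Q L$: one adds to $L$ the
quantifier rules, and $\CD$ or the Barcan formula. For which $L$ is $\Q L$
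decidable?

In this paper we answer this question for all normal extensions of $\lo{S4}$
and for all intermediate logics of finite depth (Theorem~\ref{main}). Call the
set of strict successors of a point its \emph{cone}. Then $\Q L$ is decidable
if and only if, for some $n$, every finite rooted frame for $L$ has at most
$n$ different cones and at most $n$ clusters with more than $n$ points. Only
countably many logics meet this condition. We also show that the condition is
necessary for \emph{all} intermediate logics when $\CD$ is omitted
(Theorem~\ref{nocd}). In particular, second-order intuitionistic propositional
logic remains undecidable when the linearity axiom is added.

Decidability is proved by reduction to Rabin's theory of Boolean algebras with
distinguished ideals~\cite{rabin}. The treatment of small clusters adapts the
filtered Boolean powers of Comer~\cite{comer} and of Burris and
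Werner~\cite{bw}, and that of large clusters follows Fine's analysis of
$\lo{S5}$. For undecidability we use Boolean algebras with a distinguished
subalgebra. Their theory was shown to be undecidable by Rubin~\cite{rubin},
and Burris and McKenzie~\cite{bm} made them a standard tool for varieties of
algebras. Our task is to place such a pair inside frames of an arbitrary logic
in such a way that every quantified formula still has a value.

The results concern calculi, whose models need not contain all propositions.
The logic of a class of frames with all propositions is in general larger, and
may be decidable when the calculus is not. Two cases are not classified here.
With $\CD$ we have no criterion for intermediate logics of infinite depth.
Without $\CD$ our condition is necessary but not sufficient
(Proposition~\ref{fans}).

\section{Intermediate and Modal Logics}

\paragraph{Syntax.}
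The intuitionistic language has propositional variables and the connectives
$\bot,\land,\lor,\impl$; the modal language has $\Box$ in addition. We define
$\neg$, $\leftrightarrow$ and $\Diamond$ as usual. A \emph{logic} is an
intermediate logic or a consistent normal extension of $\lo{S4}$.

\paragraph{Semantics.}
A \emph{frame} is a nonempty preordered set $(W,\le)$, partially ordered in
the intuitionistic case. We write $\up x=\{y:x\le y\}$,
$\dn x=\{y:y\le x\}$, $[x]=\up x\cap\dn x$ for the \emph{cluster} of $x$, and
\[
\cone(x)=\up x\setminus[x].
\]
The \emph{depth} of $x$ is the largest number of clusters in a chain in
$\up x$. A \emph{proposition} is a subset of $W$ in the modal case, and an
upset in the intuitionistic case. For any $X\subseteq W$ let
$\Box X=\{x:\up x\subseteq X\}$. Intuitionistic implication is the operation
$\Box((W\setminus X)\cup Y)$. An \emph{$L$-frame} is a frame on which $L$ is
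valid. We use the following standard facts~\cite{cz}.
\begin{enumerate}
\item[(F1)] Validity passes to generated subframes and p-morphic images. One
obtains a p-morphic image by identifying points of one cluster, by collapsing
clusters with a common cone to one point, or by identifying clusters with a
common cone along bijections.
\item[(F2)] A logic either contains a formula $\mathrm{bd}_d$ bounding the
depth by $d$, and is then said to have \emph{finite depth}, or it is valid on
all finite chains. In the second case it is contained in $\lo{LC}$,
respectively $\lo{Grz.3}$. The former is valid on all chains, the latter on
all conversely well-ordered chains.
\item[(F3)] Algebras validating $\mathrm{bd}_d$ are locally finite. A finite
subalgebra of the algebra of propositions of a frame consists of the
preimages of all propositions of a finite p-morphic image.
\end{enumerate}

\begin{defn}
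A frame has \emph{type at most $n$} if it has at most $n$ different cones, and
at most $n$ clusters with more than $n$ points. A logic $L$ has type at most
$n$ if all finite rooted $L$-frames do. It has \emph{finite type} if this
holds for some $n$.
\end{defn}

A frame of type at most $n$ has depth at most $n$. Hence, by (F2), logics of
finite type have finite depth.

\begin{lemma}\label{type}
\begin{enumerate}
\item A frame has type at most $n$ iff all its finite subsets, with the
induced order, do.
\item A p-morphic image of a frame of type at most $n$ has type at most $n$.
\item For every logic $L$ and every $m$ there is a finite $\Gamma\subseteq L$
such that each finite frame of type at most $m$ which validates $\Gamma$ is an
$L$-frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cones and clusters of a subset are traces of those of the frame.
Conversely, a violation of either bound is witnessed by finitely many points.

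(2) Let $f$ be the p-morphism and $K$ a cluster of the image. If
$x\in f^{-1}(K)$ has least depth, then $f$ maps $[x]$ onto $K$ and $\cone(x)$
onto the cone of $K$.

(3) Call two clusters with at most $m$ points \emph{alike} if they have the
same size and the same cone, and lie in the same cones. A finite frame of type
at most $m$ is determined by a shape and a vector. The shape lists the classes
of alike clusters with their cluster size, the large clusters, and the order
between these; there are finitely many shapes. The vector gives the number of
clusters in each class and the size of each large cluster. For a fixed shape,
lowering the vector gives a p-morphic image. By Dickson's lemma, there are
finitely many such frames refuting $L$ so that every such frame refuting $L$
maps onto one of them. For each of them put into $\Gamma$ a theorem of $L$
that it refutes.\qed
\end{proof}

\paragraph{Propositional Quantification.}
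We now admit formulas $(\forall p)A$ and $(\exists p)A$. Given a family $D$ of
propositions, the truth set $\|A\|$ of a formula with parameters from $D$ is
defined as usual, with
\[
\|(\forall p)A(p)\|=\bigcap_{X\in D}\|A(X)\|,\qquad
\|(\exists p)A(p)\|=\bigcup_{X\in D}\|A(X)\|.
\]
Truth at $x$ depends only on $\up x$ and on the traces on $\up x$ of $D$ and
the parameters. We call $(W,\le,D)$ a \emph{model} if all these truth sets
belong to $D$. A formula is \emph{true} in the model if it holds at all points
for all values of its free variables in $D$. An \emph{$L$-model} is a model in
which all theorems of $L$ are true.

If $(W,\le,\cF)$ is a modal model on a poset, the upsets in $\cF$ form an
intuitionistic model. This is seen by translating $p$ as $\Box p$ and
$A\impl B$ as $\Box(A\impl B)$.

The \emph{cells} of a formula with parameters are the atoms of the finite
field of sets generated by its parameters.

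\begin{lemma}\label{clusters}
Let $\cF$ be a field of subsets of a frame. Let $\Omega\in\cF$ be a union of
finite clusters with a common cone, and suppose every subset of one of these
clusters is the trace of a member of $\cF$. With quantifiers ranging over
$\cF$, the truth of a given modal formula at $x\in\Omega$ depends only on the
cell of $x$ and on the number of points of $[x]$ in each cell.
\end{lemma}

\begin{proof}
If $x$ and $x'$ agree in these data, there is a bijection $[x]\to[x']$ which
preserves cells and sends $x$ to $x'$. Extended by the identity on the cone,
it is an isomorphism $\up x\to\up x'$. Since $\Omega$ is disjoint from the
cone, the traces of $\cF$ on $\up x$ are exactly the unions of a subset of
$[x]$ with a trace on the cone. So the isomorphism also preserves traces.\qed
\end{proof}

\section{Hilbert-style Calculi}

The axioms of $\Qm L$ are all instances of theorems of $L$ in the quantified
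language, together with
\[
(\forall p)A(p)\impl A(C),\qquad A(C)\impl(\exists p)A(p),
\]
where $C$ is any formula free for $p$. The rules are modus ponens,
necessitation in the modal case, and, for $p$ not free in $B$,
\[
\frac{B\impl A}{B\impl(\forall p)A}\qquad\qquad
\frac{A\impl B}{(\exists p)A\impl B}\;.
\]
Thus $\Qm\lo{IPC}$ is the system $\mathsf{IPC}^{\mathrm{qp}}$ of~\cite{bcz}.
The calculus $\Q L$ results by adding
\[
\CD\quad(\forall p)(B\lor A)\impl B\lor(\forall p)A
\qquad(p\text{ not free in }B)
\]
in the intuitionistic case, and the Barcan formula
$(\forall p)\Box A\impl\Box(\forall p)A$ in the modal case.

A model is \emph{refined} if $D$ separates points and, whenever $x\not\le y$,
some upset in $D$ contains $x$ but not $y$. The next proposition is
essentially due to Fine~\cite{fine} and Gabbay~\cite{gabbay}.

\begin{proposition}\label{complete}
The theorems of $\Q L$ are true in all $L$-models. Every other formula fails
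in a rooted refined $L$-model with countable $D$. If $L$ has type at most $n$,
so does the frame of this model.
\end{proposition}

\begin{proof}
Soundness is routine; the instantiation axioms hold because $\|C\|\in D$. For
completeness, read each atom $p$ as $T(p)$, where $T$ is a unary predicate and
$p$ an individual variable. Let $\Sigma$ consist of the universal closures of
the theorems of $L$ and of the formulas $(\exists p)(p\leftrightarrow C)$,
with $p$ not free in $C$. In the modal case, put $\Box$ in front of each
theorem and of $p\leftrightarrow C$. First-order derivations from $\Sigma$ in
the constant domain version of $\lo{IPC}$ or $\lo{S4}$ yield derivations in
$\Q L$. These first-order logics are strongly complete for rooted Kripke
models with a countable constant domain~\cite{goernemann,hc}. Take a model of
$\Sigma$ refuting the given formula, and let $D$ consist of the truth sets of
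the atoms $T(d)$.

Now let $x\preceq y$ if every upset in $D$ containing $x$ contains $y$. On
members of $D$, the relations $\le$ and $\preceq$ induce the same operations.
So truth sets do not change if we use $\preceq$ and identify the points which
$D$ does not separate. The resulting model is refined.

Finally let $L$ have type at most $n$, and let $S$ be a finite set of points.
Finitely many members of $D$ witness all instances of $x\ne y$ and
$x\not\le y$ in $S$. By (F3), the subalgebra they generate gives a finite
rooted $L$-frame into which $S$ embeds. Apply Lemma~\ref{type}(1).\qed
\end{proof}

\section{Decidability}

In this section we prove that $\Q L$ is decidable if $L$ has type at most $n$.
We describe its models by Boolean algebras with finitely many distinguished
ideals. The first-order theory of such structures is decidable~\cite{rabin}.

Put $m=n^2+n$. A \emph{signature} $\sigma$ consists of $s\le m$ \emph{blocks}
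$1,\dots,s$. Each block $i$ is either an \emph{array} of width
$k_i\in\{1,\dots,n\}$, or is \emph{single}, in which case $k_i=1$. An array
stands for a family of clusters of size $k_i$ with a common cone, and a single
block for one large cluster. In the intuitionistic case all blocks are arrays
of width~$1$.

\begin{defn}
Let $\cE$ be a Boolean algebra with elements $e_1,\dots,e_s$ and ideals
$J_1,\dots,J_s,I_1,\dots,I_{n-1}$, and let $I=\cE\cap\bigcap_l I_l$. We call
$\cE$ \emph{admissible} for $\sigma$ if the following first-order conditions
hold.
\begin{enumerate}
\item[(A1)] The $e_i$ are nonzero and partition $1$, and $e_j\in J_i$ for
$j\ge i$.
\item[(A2)] If $e_j\notin J_i$, then $J_i\subseteq J_j$. If moreover $j$ is
single, no nonzero member of $J_i$ lies below $e_j$.
\item[(A3)] If $J$ is one of $\{0\},J_1,\dots,J_s$ and $y\notin J$, then some
$y'\le y$ lies in $I\setminus J$.
\item[(A4)] If $i$ is single, then $e_i\in I$, and $e_i$ is the join of an
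atomic and an atomless element (either may be $0$).
\end{enumerate}
\end{defn}

Let $e^l=\bigvee\{e_i:k_i\ge l\}$. The Boolean algebra $\cF(\cE)$ consists of
the tuples $X=(x_1,\dots,x_n)$ such that
\[
x_l\le e^l\quad(l\le n),\qquad
(x_l\mathbin{\triangle}x_{l+1})\land e^{l+1}\in I_l\quad(l<n),
\]
with coordinatewise operations. Put $x=\bigvee_l x_l$. Let $c_i=e_i$ if
$x\notin J_i$, or if $i$ is single and $x\land e_i\ne0$; otherwise let
$c_i=x\land e_i$. With $c=\bigvee_i c_i$, define
$\Diamond X=(c\land e^1,\dots,c\land e^n)$. In the modal case let
$D(\cE)=\cF(\cE)$. In the intuitionistic case let $D(\cE)$ consist of the $X$
with $\Box X=X$. Either way, the algebra $D(\cE)$ is first-order interpretable
in $\cE$ by formulas depending only on $\sigma$.

\begin{lemma}\label{toE}
If $(W,\le,D)$ is a refined model of type at most $n$ with countable $D$, then
$D\cong D(\cE)$ for some admissible $\cE$.
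\end{lemma}

\begin{proof}
Let $\cF$ be the field generated by $D$. In the modal case $\cF=D$. In the
intuitionistic case each $X\in\cF$ is a finite intersection of sets
$(W\setminus U)\cup V$ with $U,V\in D$. Hence $\Box X\in D$, and $D$ consists
of the upsets in $\cF$.

We use the connective $\oper A=(\forall p)(p\lor(p\impl A))$ of~\cite{bcz},
whose modal version is $(\forall p)(\Box p\lor\Box(\Box p\impl A))$. It holds
at $x$ iff every upset in $D$ not containing $x$ meets $\up x$ only inside
$\|A\|$. Since the model is refined,
\[
\oper Y=\{x:\cone(x)\subseteq Y\}.
\]
In particular, $\oper^j\bot$ defines the points of depth at most $j$. Suppose
$z\in\cone(x)\setminus\cone(x')$. Then some $Y\in D$ includes $\cone(x')$ and
omits $z$. If $x'\not\le z$, this holds by refinement. Otherwise $z\in[x']$,
and we take the points of smaller depth than $x'$. Now $\oper Y$ separates the
points with cone $\cone(x)$ from those with cone $\cone(x')$. As there are
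finitely many cones, the points with a given cone form a member of $\cF$.

For $X\in\cF$, the set $\{x:|[x]\cap X|\ge l\}$ is in $\cF$ too. This is
trivial for posets. In the modal case, its part in the set $W_j$ of points of
depth $j$ is defined by
\[
W_j\land(\exists p_1)\dots(\exists p_l)\bigwedge_{a}
\Diamond\Bigl(W_j\land X\land p_a\land\bigwedge_{b\ne a}\neg p_b\Bigr).
\]
Call a cluster \emph{large} if it has more than $n$ points, and \emph{small}
otherwise. The finitely many large clusters are separated by upsets in $D$, so
each belongs to $\cF$. They are the single blocks. The arrays are obtained by
grouping the small clusters by cone and size. List the blocks
$e_1,\dots,e_s\in\cF$ in order of nondecreasing depth.

A \emph{site} is a small cluster or a singleton inside a large cluster. Let
$\cE$ consist of the members of $\cF$ which are unions of sites, and $J_i$ of
those disjoint from the cone of block $i$. Enumerate $\cF$ as
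$X^1,X^2,\dots$, and order each site lexicographically by membership in these
sets. For $X\in\cF$, let $x_l$ be the union of the sites whose $l$-th point
exists and lies in $X$. If $X=X^t$, this condition depends only on how many
points of the site lie in each atom generated by $X^1,\dots,X^t$. Hence
$x_l\in\cE$. Let $y_{l,t}\in\cE$ be the union of the sites which have at most
$l$ points, or whose $l$-th and $(l+1)$-th points are separated by one of
$X^1,\dots,X^t$. Let $I_l$ be the ideal generated by all $y_{l,t}$.

The map $X\mapsto(x_1,\dots,x_n)$ is a Boolean embedding of $\cF$ into
$\cF(\cE)$ which preserves $\Diamond$. To see that it is onto, take a tuple in
$\cF(\cE)$, and let $X\subseteq W$ be the set it describes. Choose $t$ so that
the $y_{l,t}$ witness all its constraints. Let $P$ be an atom generated by
$X^1,\dots,X^t$, with tuple $(p_l)$. The points of a site which lie in $P$ are
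consecutive, so $X$ contains all or none of them. Therefore
$X\cap P=P\cap\bigcup_l(x_l\cap p_l)\in\cF$, and so $X\in\cF$.

(A1) holds by the order of the blocks, and (A2) by transitivity. Since $\cF$
separates points, each site lies in a member of $I$, which gives (A3). If $i$
is single, then $e_i\in I$ by definition. The formula
\[
e_i\land(\exists p)\bigl(p\land(\forall q)(q\impl\Box(e_i\land p\impl q))\bigr)
\]
defines the set of $x\in e_i$ with $\{x\}\in\cF$. This set is atomic and its
complement in $e_i$ is atomless, which gives (A4).\qed
\end{proof}

\begin{lemma}\label{fromE}
If $\cE$ is countable and admissible, then $D(\cE)$ is isomorphic to the
algebra of a model of type at most $m$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of ultrafilters of $\cE$ which meet $I$, and which are
principal if they contain the atomic part of a single block. Let $J$ be one of
$\{0\},J_1,\dots,J_s$. We claim that each $y\notin J$ belongs to some $z\in Z$
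disjoint from $J$. By (A3) we may assume $y\in I$. Shrinking $y$, we may also
assume that it lies below the atomic part of a single block or is disjoint
from all of these parts. In the first case, take the ultrafilter of an atom
below $y$; this atom is not in $J$ by (A2). In the second case, take any
ultrafilter containing $y$ and disjoint from $J$.

Thus we may regard $\cE$ as a field of subsets of $Z$, and $J_i$ consists of
its members disjoint from $S_i=\{z\in Z:z\cap J_i=\emptyset\}$. Let $W$ be the
set of pairs $(z,l)$ with $z\in e^l$. For $z\in e_i$ put
\[
(z,l)\le(z',l')\quad\text{iff}\quad z'\in S_i,\text{ or }z'=z,\text{ or }
i\text{ is single and }z'\in e_i.
\]
This relation is transitive by (A2). By (A1), the cone of $(z,l)$ consists of
the pairs over $S_i$. So the frame has type at most $m$. The algebra
$\cF=\cF(\cE)$ is a field of subsets of $W$, and its $\Diamond$ is that of the
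frame. It remains to show that the truth set of a modal formula meets each
block in a member of $\cF$.

Let $i$ be an array. Each $z\in e_i$ lies in some $y\in I$ with
$y\subseteq e_i$, and $y\times\{l\}\in\cF$ for $l\le k_i$. Hence
Lemma~\ref{clusters} applies. It shows that on this block the truth set is a
finite union of sets $P\cap(y\times\{1,\dots,k_i\})$, where $P$ is a cell and
$y\subseteq e_i$ is a Boolean combination of $e_i$ and coordinates of cells.

Let $i$ be single. Take two points in the same cell, both in the atomic part
or both in the atomless part. In the first case, consider their transposition.
In the second case, the trace of the cell on the atomless part is a Cantor
space, by (A4) and countability. Consider a homeomorphism of it that moves one
point to the other. Extended by the identity, either map is an automorphism of
$(W,\le,\cF)$ fixing the parameters. So on this block the truth set is a union
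of traces of cells on the two parts.\qed
\end{proof}

\begin{theorem}\label{dec}
If $L$ has finite type, then $\Q L$ is decidable.
\end{theorem}

\begin{proof}
Choose $\Gamma$ for $L$ and $m$ by Lemma~\ref{type}(3). A model of type at
most $m$ in which $\Gamma$ is true is an $L$-model. For otherwise (F3) would
give a finite p-morphic image which validates $\Gamma$ and refutes $L$, and
this image has type at most $m$ by Lemma~\ref{type}(2).

In any model, truth sets are computed in the algebra $D$ by its operations and
by infima and suprema. So from $A$ we can compute a first-order sentence which
holds in $D$ iff $A$ is true in the model. Let $A^\sigma$ be the sentence about
$\cE$ which says that this sentence holds in $D(\cE)$. We claim that
$\Q L\vdash A$ iff, for each of the finitely many $\sigma$, every admissible
$\cE$ satisfying $(\bigwedge\Gamma)^\sigma$ satisfies $A^\sigma$.

If $\Q L\nvdash A$, Proposition~\ref{complete} and Lemma~\ref{toE} give a
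counterexample $\cE$. Conversely, if there is a counterexample, there is a
countable one, and Lemma~\ref{fromE} gives an $L$-model refuting $A$. The
theorem now follows from Rabin's result.\qed
\end{proof}

\section{Graphs and Boolean Pairs}

In this section we collect the tools for the undecidability proofs. Graphs are
nonempty, undirected and without loops. We consider models with a root $r$,
and in the intuitionistic case we require that $W\setminus\{r\}\in D$.

A \emph{root formula} is a classical first-order formula whose variables range
over the propositions available at $r$, and whose atoms have the form
``$A(\bar p)$ holds at $r$''. Inclusion between propositions is such an atom.
A class of models \emph{codes graphs} if there are root formulas for a domain
of tuples, an equality and an edge relation which define, with parameters,
every finite graph in some member of the class.

\begin{proposition}\label{code}
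Suppose a class of models codes graphs. Let $T$ be a set of formulas which are
true in these models, and which includes the theorems of $\Qm\lo{IPC}$,
respectively $\Qm\lo{S4}$. Then $T$ is undecidable. If $T$ is r.e., it is
$\Sigma^0_1$-complete.
\end{proposition}

\begin{proof}
The sentences true in all graphs are effectively inseparable from those false
in some finite graph~\cite{lavrov}. Given a sentence $\varphi$, let $\varphi'$
be the root formula, with free parameters, which says: if the three formulas
define a graph, then it satisfies $\varphi$. If $\varphi$ is true in all
graphs, $\varphi'$ is logically valid. If $\varphi$ fails in a finite graph,
$\varphi'$ fails in one of the models.

In the modal case $\varphi'$ can be read as a modal formula, which is provable
if $\varphi'$ is valid. In the intuitionistic case, write $\varphi'$ with
$\bot,\land,\impl,\forall$. Replace $\bot$ by a new variable $f$ and each atom
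$A$ by $(A\impl f)\impl f$. This is the negative translation into minimal
logic, so the result is provable if $\varphi'$ is valid. Give $f$ the value
$W\setminus\{r\}$. By induction, each translated formula holds at all points
other than $r$, and holds at $r$ iff the root formula is true. So in both
cases a computable preimage of $T$ separates the two sets of sentences.\qed
\end{proof}

The following construction is in the spirit of Rubin's~\cite{rubin}. Let
$G=(V,E)$ be a finite graph. Let $Z$ be the union of countably infinitely many
disjoint countably infinite sets, called \emph{lines}. Give each line at most
one edge as a label, so that every edge labels infinitely many lines. Let
$\cE$ be the field on $Z$ generated by the lines and the singletons. Put
$V^+=V\cup\{\ast,\circ\}$, and define ideals of $\cE$ as follows:
\begin{itemize}
\item $I_\ast$ is generated by all lines; it is a maximal ideal;
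\item $I_\circ$ consists of the finite sets;
\item for $v\in V$, $I_v$ is generated by the singletons and the lines whose
label contains $v$.
\end{itemize}
Let $\Omega_G=Z\times V^+\times\{0,1\}$. The field $\cP_G$ consists of the
$X\subseteq\Omega_G$ whose sections
$X_{v,\varepsilon}=\{z:(z,v,\varepsilon)\in X\}$ satisfy
\[
X_{v,\varepsilon}\in\cE,\qquad X_{v,0}\mathbin{\triangle}X_{v,1}\in I_v .
\]
Its subfield $\cR_G$ consists of the sets $Y\times V^+\times\{0,1\}$ with
$Y\in\cE$. Since $\cP_G$ contains all singletons, $\cR_G$ includes no nonzero
ideal of $\cP_G$.

\begin{lemma}\label{pair}
$G$ is definable with parameters in the Boolean algebra $\cP_G$ with a
predicate for $\cR_G$, by formulas which do not depend on $G$.
\end{lemma}

\begin{proof}
Identify $\cR_G$ with $\cE$. The union $s(X)$ of the sections of $X$ is
definable as the least member of $\cR_G$ above $X$. Say that $X$ \emph{splits
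over} $Y\in\cR_G$ if there is $X'\in\cP_G$ with
\[
s(X\cap Y\cap X')=s((X\cap Y)\setminus X')=Y.
\]
The set $P_v=Z\times\{v\}\times\{0,1\}$ splits over $Y$ iff $Y\in I_v$. We use
$P_\ast$ and $P_\circ$ as parameters. Call $X$ \emph{thin} if
$s(X)\in I_\ast$; this is definable. Modulo thin sets, $\cP_G$ is a finite
algebra whose atoms are the $P_v$. The domain of the interpretation consists
of the $X$ which represent an atom other than $P_\ast$ and $P_\circ$, and its
equality is equality modulo thin sets.

Let $X$ and $X'$ represent distinct vertices $u$ and $v$. Then $uv\in E$ iff
for every thin $Y_0\in\cR_G$ there is a $Y\in\cR_G$, disjoint from $Y_0$, over
which $X$ and $X'$ split but $P_\circ$ does not. To check this we may enlarge
$Y_0$ so that $X=P_u$ and $X'=P_v$ outside $Y_0$. If $uv\in E$, take for $Y$ a
line labelled $uv$ which avoids $Y_0$. If $uv\notin E$, there is no such $Y$,
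because $I_u\cap I_v=I_\circ$.\qed
\end{proof}

\begin{defn}
A \emph{ladder} in a poset is a pair of disjoint sets $\mathbf a=\{a_i\}$ and
$\mathbf b=\{b_i\}$, indexed by one set, of one of the following three
\emph{kinds}: $a_i\le b_j$ iff $i=j$; $a_i\le b_j$ iff $i\ne j$; or
$a_i\le b_j$ iff $i\preceq j$, for a linear order $\preceq$ on the indices.
\end{defn}

\begin{lemma}\label{ladder}
Suppose that for each finite graph $G$ we are given a modal model
$(W,\le,\cF)$ on a rooted poset, such that $\cF$ contains all singletons and
the two sides of a ladder of a fixed kind. Let
\[
\cA=\{\{i:a_i\in X\}:X\in\cF\},\qquad \cB=\{\{i:b_i\in X\}:X\in\cF\}.
\]
Suppose there is a surjective homomorphism $h\colon\cA\to\cP_G$ with
$\cB=h^{-1}(\cR_G)$. Then these models code graphs. If the posets have finite
depth and $\mathbf a$, $\mathbf b$ are antichains, then the intuitionistic
models formed by the upsets in $\cF$ also code graphs.
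\end{lemma}

\begin{proof}
In the modal case, root formulas can speak of points (the atoms of $\cF$), of
membership and of the order. The bijection $a_i\mapsto b_i$ is then definable
from $\mathbf a$ and $\mathbf b$. This is clear for the first two kinds. For
the third, $b_i$ has the smallest set of predecessors in $\mathbf a$ among the
members of $\mathbf b$ above $a_i$. Hence the pair $(\cA,\cB)$ is
interpretable. The kernel of $h$ is definable as the largest ideal of $\cA$
included in $\cB$. So $(\cP_G,\cR_G)$ is interpretable, and Lemma~\ref{pair}
applies.

In the intuitionistic case, every antichain $H\in\cF$ is the difference of the
upsets $\Box(W\setminus H)\cup H$ and $\Box(W\setminus H)$. If
$X\subsetneq Y$ are upsets, removing a minimal point of $Y\setminus X$ from
$Y$ leaves an upset. So points are represented by the pairs $X\subsetneq Y$ in
$D$ with no member of $D$ strictly between them. The point so represented lies
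in $U$ iff $Y\subseteq X\cup U$, and $x\le y$ iff every $U\in D$ containing
$x$ contains $y$. Finally, $X\in\cF$ has the same trace on an antichain
$H\in\cF$ as the upset $\Box(X\cup(W\setminus H))$. The previous argument now
applies.\qed
\end{proof}

Call a finite partition of a poset \emph{homogeneous} if, for $x\ne y$,
whether $x\le y$ depends only on the classes of $x$ and $y$. This dependence
is the \emph{table} of the partition. Empty classes are allowed.

\begin{lemma}\label{homog}
For each modal formula $A$ and each table there is a number $t$ with the
following property. Let $\up x$ have a homogeneous partition with this table,
and let the quantifiers range over a field of subsets of $\up x$ which
contains the classes, the parameters and all singletons. Then the truth of $A$
at $x$ is determined by the class and the cell of $x$ and by the numbers
$\min(t,|\cone(x)\cap K\cap P|)$, for classes $K$ and cells $P$. In
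particular, it does not depend on the field.
\end{lemma}

\begin{proof}
Represent points by atoms. The truth of $A$ at $x$ is then a first-order
property of $\{x\}$, the classes and the parameters in an atomic Boolean
algebra. By the Skolem--Tarski elimination of quantifiers, such a property is
equivalent in all atomic Boolean algebras to a Boolean combination of
statements that a term lies above at least $j$ atoms.\qed
\end{proof}

\section{Undecidability}

In this section we treat the three ways in which a logic can fail to have
finite type: long chains, many cones at bounded depth, and many large
clusters.

\begin{lemma}\label{chains}
If $L$ is a modal logic of infinite depth, its models code graphs.
\end{lemma}

\begin{proof}
Let $W$ be the ordinal $\omega_1+1$ with its order reversed, so that
$\omega_1$ is the root. It is an $L$-frame by (F2). Let $\Lambda$ be the set
of countable limit ordinals. By Ulam's theorem there is a map
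$g\colon\Lambda\to\Omega_G$ all of whose fibres are stationary. Let $\cA$
consist of the subsets of $\Lambda$ which differ by a nonstationary set from
$g^{-1}(X)$ for some $X\in\cP_G$. This $X$ is unique, which gives a surjective
homomorphism $h\colon\cA\to\cP_G$. Put $\cB=h^{-1}(\cR_G)$ and
\[
\cF=\bigl\{X\subseteq W:X\cap\Lambda\in\cB\text{ and }
\{\delta\in\Lambda:\delta+1\in X\}\in\cA\bigr\}.
\]
The points $a_\delta=\delta+1$ and $b_\delta=\delta$ form a ladder of the
third kind. By Lemma~\ref{ladder} it suffices to show that $\cF$ contains
every truth set $\|A(\bar X)\|$.

The field $\cF$ contains all countable sets. So the truth of $A(\bar X)$ at a
countable ordinal $\alpha$ is determined by the full monadic theory, up to
some quantifier rank $q$, of the ordinal $\alpha+1$ with predicates $\bar X$.
We use two results of~\cite{shelah}. First, the $q$-theory of an ordered sum
is determined by the sequence of $q$-theories of its summands. Second, by the
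additive Ramsey theorem, there is an unbounded $H\subseteq\omega_1$ such that
all intervals $[\beta,\gamma)$ with $\beta<\gamma$ in $H$ have the same
$q$-theory. A countable limit point $\delta$ of $H$ is the sum of $[0,\min H)$
and $\omega$ such intervals. Hence the $q$-theory of $[0,\delta)$ is constant
on a closed unbounded set of $\delta$.

On this set, truth at $\delta$ depends only on the cell of $\delta$, and truth
at $\delta+1$ only on the cells of $\delta$ and $\delta+1$. Since
$\cB\subseteq\cA$, the truth set meets both conditions in the definition of
$\cF$.\qed
\end{proof}

\begin{lemma}\label{cones}
If $L$ has finite depth and its finite rooted frames have unboundedly many
cones, then its models code graphs.
\end{lemma}

\begin{proof}
(1) \emph{Finding ladders.} Collapsing clusters preserves the number of cones,
so we consider only finite rooted $L$-frames which are posets. Let $d$ be
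least such that those of depth at most $d$ have unboundedly many cones, and
restrict attention to these. There is then an $n_0$ such that
\begin{equation}\label{local}
\up y\text{ has at most }n_0\text{ cones whenever }y\text{ is not the root.}
\end{equation}
Let $k$ be least such that the points of depth $k$ have unboundedly many
cones. The upset $T$ of points of depth less than $k$ falls into a bounded
number $c$ of groups with a common cone. The cones of the points of depth $k$
are subsets of $T$, so they have unboundedly many traces on one of these
groups.

Every sufficiently large family of distinct sets contains $S_1,\dots,S_N$ for
which there are points $b_1,\dots,b_N$ with $b_j\in S_i$ iff $i=j$, or iff
$i\ne j$, or iff $i\le j$~\cite{doov}. So for one fixed kind and every $N$
there is a frame with a ladder of length $N$, in which the $a_i$ have depth
$k$ and the $b_j\in T$ have a common cone. Identify the points of
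$T\setminus\mathbf b$ which have a common cone. By (F1) the result $F_N$ is an
$L$-frame of depth at most $d$, so it satisfies~(\ref{local}). The ladder is
unchanged, both its sides are antichains, the $b_j$ still have a common cone,
and the cones of the $a_i$ lie in an upset $K\cup\mathbf b$ with $|K|\le c$.

Let $W$ be a nonprincipal ultraproduct of the $F_N$. It is a rooted poset of
depth at most $d$ which has all the properties just listed. Its ladder has a
pair $a_i,b_i$ for each positive integer $i$, as well as pairs with
nonstandard indices. Call ultraproducts of subsets \emph{internal}. By
\L o\'s's theorem the internal sets form a modal model, and the theorems of
$L$ hold under all valuations by internal propositions.

(2) \emph{Selecting indices.} Suppose there are arbitrarily large finite
$V\subseteq\mathbf b$ all of whose subsets have the form $V\cap\up y$. A graph
on $V$ is then defined by $V$ and a set containing one such $y$ for each edge.
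The latter set is a union of at most $d$ finite antichains. As in the proof of
Lemma~\ref{ladder}, the model of internal propositions then codes graphs, and
we are done.

Otherwise, for some $l$, each increasing $l$-tuple of indices has a pattern of
membership which no $\up y$ realizes on the corresponding $b_i$. By Ramsey's
theorem there is an infinite set $M$ of positive integers on whose $l$-tuples
this pattern can be taken to be constant. An infinite and coinfinite subset of
$M$ realizes every pattern on some increasing $l$-tuple. Hence
\begin{equation}\label{cofin}
\{i\in M:y\le b_i\}\text{ is finite or cofinite in }M,\text{ for every }y\in W.
\end{equation}
Shrinking $M$, we may assume that $K\cap\cone(a_i)$ is the same for all
$i\in M$.

(3) \emph{The field.} Take $g\colon M\to\Omega_G$ with all fibres infinite.
Let $\cA_0$ consist of the subsets of $M$ which differ finitely from
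$g^{-1}(X)$ for some $X\in\cP_G$. Define $\cB_0\subseteq\cA_0$ in the same way
from $\cR_G$. Write $\alpha(X)=\{i\in M:a_i\in X\}$ and
$\beta(X)=\{i\in M:b_i\in X\}$, and put
\[
\cF=\{X\text{ internal}:\alpha(X)\in\cA_0\text{ and }\beta(X)\in\cB_0\}.
\]
This field contains $\mathbf a$, $\mathbf b$ and all singletons. The fields
$\cA$ and $\cB$ of Lemma~\ref{ladder} consist of the internal sets of indices
whose trace on $M$ lies in $\cA_0$ and $\cB_0$, respectively. Every subset of
$M$ is such a trace, so we have the required homomorphism $h$. It remains to
show that $\cF$ contains the truth set of each modal formula $A(\bar X)$, with
quantifiers ranging over $\cF$. The model is then an $L$-model, as its
propositions are internal.

(4) \emph{Truth sets are internal.} Let $y$ not be the root. Put two points of
$\up y$ into one class if they have the same cone and belong to the same cones
of points of $\up y$. By~(\ref{local}) this is a homogeneous partition into
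finitely many internal classes. The $a_i$ have distinct cones, so $\up y$
contains only finitely many of them. The $b_i$ have a common cone, so
by~(\ref{cofin}) $\beta$ maps each class to a finite or cofinite set. Thus all
classes belong to $\cF$. By Lemma~\ref{homog}, truth at $y$ is the same
whether the quantifiers range over $\cF$ or over all internal sets. So
$\|A(\bar X)\|$ differs from an internal set at most at the root, and is
internal.

(5) \emph{The two traces.} By Lemma~\ref{clusters}, truth at $b_i$ depends
only on the cell of $b_i$. Hence $\beta(\|A(\bar X)\|)\in\cB_0$.

Divide $K$ into singletons, and divide $\mathbf b$ according to membership in
the cones of the points of $K$. These pieces belong to $\cF$
by~(\ref{cofin}). Together with $\{a_i\}$ they induce a homogeneous partition
of $\up a_i$ whose table does not depend on $i$. By Lemma~\ref{homog},
$\alpha(\|A(\bar X)\|)$ is a Boolean combination of sets of the forms
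\[
\alpha(Y)\quad\text{and}\quad\{i\in M:|\cone(a_i)\cap Y|\ge j\},
\qquad Y\in\cF.
\]
Recall that $K\cap\cone(a_i)$ is constant on $M$. For ladders of the first two
kinds, whether $|\cone(a_i)\cap Y|\ge j$ therefore depends only on whether
$b_i\in Y$. For the third kind the cones decrease with $i$, so the set is
finite or cofinite. In all cases it lies in $\cB_0\subseteq\cA_0$. Hence
$\alpha(\|A(\bar X)\|)\in\cA_0$.\qed
\end{proof}

\begin{lemma}\label{large}
If the finite rooted frames of a modal logic $L$ have boundedly many cones but
$L$ does not have finite type, then its models code graphs.
\end{lemma}

\begin{proof}
Given $G=(V,E)$, let $k=2|V^+|$. There are finite rooted $L$-frames with
arbitrarily many clusters of size at least $k$. Since the number of cones is
bounded, we can choose arbitrarily many such clusters which have the same cone
and lie in the same cones. Reduce each chosen cluster to $k$ points. Collapse
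the other clusters with any given cone to one point. The result consists of a
set $K$ of bounded size and $N$ incomparable $k$-point clusters, all related
to $K$ in the same way. For infinitely many $N$ we obtain the same $K$ and the
same relation.

Let $W=K\cup\Omega_G$ be the corresponding frame with the infinitely many
clusters $\{z\}\times V^+\times\{0,1\}$. Given a valuation of finitely many
variables on $W$, identify the clusters on which it looks the same. The
quotient is a p-morphic image of one of the finite frames above. Hence $W$ is
an $L$-frame.

Let $\cF=\{X\subseteq W:X\cap\Omega_G\in\cP_G\}$. By Lemma~\ref{clusters}, a
truth set meets $\Omega_G$ in a finite union of intersections of cells with
members of $\cR_G$. So $(W,\le,\cF)$ is an $L$-model. With $\Omega_G$ as a
parameter, $\cP_G$ is definable, and $\cR_G$ is defined by
$X=\Omega_G\cap\Diamond X$. Apply Lemma~\ref{pair}.\qed
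\end{proof}

\begin{theorem}\label{main}
Let $L$ be a normal extension of $\lo{S4}$ or an intermediate logic of finite
depth. Then $\Q L$ is decidable if and only if $L$ has finite type. If $L$
does not have finite type, every subset of $\Q L$ which includes $\Qm\lo{S4}$,
respectively $\Qm\lo{IPC}$, is undecidable, and is $\Sigma^0_1$-complete if it
is r.e.
\end{theorem}

\begin{proof}
If $L$ has finite type, use Theorem~\ref{dec}. Otherwise one of
Lemmas~\ref{chains}, \ref{cones} and~\ref{large} applies, and the claim
follows from Propositions~\ref{complete} and~\ref{code}.\qed
\end{proof}

\begin{corollary}
\begin{enumerate}
\item Only countably many of the logics in Theorem~\ref{main} have a decidable
calculus.
\item For $L\supseteq\lo{S4.3}$, $\Q L$ is decidable iff $L$ has finite depth.
\item The calculi of $\lo{Grz}+\mathrm{bd}_2$, $\lo{IPC}+\mathrm{bd}_2$ and
$\lo{KC}+\mathrm{bd}_3$ are decidable. Those of $\lo{S4}+\mathrm{bd}_2$,
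$\lo{IPC}+\mathrm{bd}_3$ and $\lo{KC}+\mathrm{bd}_4$ are undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By (F3), a logic of type at most $m$ is determined by its finite rooted
frames, hence by $m$ and the set $\Gamma$ of Lemma~\ref{type}(3).

(2) A rooted $\lo{S4.3}$-frame of depth $d$ has $d$ clusters.

(3) Finite rooted frames of the first three logics have no proper clusters and
at most three cones. For the other three, place above a root many large
clusters, or many two-element chains, or many such chains with a common top
point above them.\qed
\end{proof}

\section{G\"odel-Dummett Logic without Constant Domains}

In this section we omit $\CD$ and use Sobolev's models~\cite{sobolev}. Each
point $x$ of a poset has a family $D_x$ of upsets, and $D_x\subseteq D_y$ if
$x\le y$. The formula $(\exists p)A(p)$ holds at $x$ if $A(X)$ holds at $x$
for some $X\in D_x$. The formula $(\forall p)A(p)$ holds at $x$ if $A(X)$
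holds at $y$ for all $y\ge x$ and $X\in D_y$. We require that each formula
with parameters in $D_x$ agrees on $\up x$ with a member of $D_x$. The
calculus $\Qm L$ is sound for such models on $L$-frames.
Proposition~\ref{code} holds for them with the same proof, the variables of
root formulas ranging over $D_r$.

\begin{lemma}\label{lc}
Sobolev models on chains code graphs.
\end{lemma}

\begin{proof}
Let $G$ have vertices $1,\dots,n$ and edges $e_1,\dots,e_m$. The chain $W$
consists of \emph{early} points $w_0<\dots<w_n$, followed by \emph{late}
points, which are the positive irrationals in their usual order. For $c$ a
nonnegative rational or $\infty$, let $U_c$ be the set of late points greater
than $c$. Every domain contains $\up w_0,\dots,\up w_n$ and
$U_0,\dots,U_m,U_\infty$. If $e_j=\{u,v\}$ with $u<v$, the domains contain
$U_{j-1/3}$ from $w_u$ on, and $U_{j-2/3}$ from $w_v$ on. The domains of late
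points contain all $U_c$.

Consider a formula with parameters in $D_x$. If it holds at an early point of
$\up x$, it agrees on $\up x$ with some $\up w_i$. Otherwise consider the
upset of late points at which it holds. This upset is invariant under all
order automorphisms of the positive reals which preserve the rationals and fix
each $c$ such that $U_c$ is a parameter. Every other positive real is moved by
such a map. So the upset is $U_0$, $U_\infty$ or a parameter. Thus we have a
Sobolev model.

Write $X\sqsubset Y$ for $(Y\impl X)\impl Y$. If $Y\subseteq U_0$, this
formula holds at an early point iff $X\subsetneq Y$. Indeed, $Y\impl X$ has
the value $X$ if $X\subsetneq Y$, and the value $W$ otherwise. Put
\begin{align*}
M_1(X,Y)&=(\exists p)(X\sqsubset p\land p\sqsubset Y),\\
M_2(X,Y)&=(\exists p)(\exists q)(X\sqsubset p\land p\sqsubset q\land q\sqsubset Y).
\end{align*}
For $X,Y\subseteq U_0$, the formula $M_l(X,Y)$ holds at $w_i$ iff at least $l$
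members of $D_{w_i}$ lie strictly between $X$ and $Y$. So if $e_j=\{u,v\}$
with $u<v$, then
\[
\|M_1(U_j,U_{j-1})\|=\up w_u,\qquad \|M_2(U_j,U_{j-1})\|=\up w_v .
\]
For all other $X,Y\subseteq U_0$ in $D_{w_0}$, the formula $M_1(X,Y)$ holds at
$w_0$ or at no early point.

With $U_0$ as a parameter, take as vertices the $P\in D_{w_0}$ with
$U_0\subsetneq P\subsetneq W$. These are $\up w_1,\dots,\up w_n$. Two of them
are adjacent iff they are the truth sets of $M_1(X,Y)$ and $M_2(X,Y)$ for some
$X,Y\subseteq U_0$ in $D_{w_0}$. All these conditions are root formulas.\qed
\end{proof}

\begin{proposition}\label{fans}
There is an intermediate logic $L$ of finite type for which $\Qm L$ is
undecidable.
\end{proposition}

\begin{proof}
Let $L$ be the logic of the finite posets consisting of a root and two
antichains, one wholly below the other. By Jankov's theorem~\cite{cz}, its
finite rooted frames are p-morphic images of generated subframes of these
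posets. So $L$ has type at most $3$.

Given $G$, let the lower antichain have a point $a_e$ for each edge $e$, and
let the upper antichain $T$ be a disjoint union of pairs $Y_v$, one for each
vertex $v$. The domain of the root consists of the upsets which separate no
pair. That of $a_e$ consists of the upsets which separate $Y_v$ only if
$v\in e$. The points of $T$ have all upsets. Truth at a point of $T$ is
classical, so a truth set separates only pairs which are separated by a
parameter. Hence this is a Sobolev model.

The $Y_v$ are the minimal nonempty members of $D_r$. The formula
\[
S(Y)=(\exists p)\bigl((\neg(Y\land p)\lor\neg(Y\land\neg p))\impl T\bigr)
\]
satisfies $\|S(Y_v)\|=T\cup\{a_e:v\in e\}$. So distinct vertices $u,v$ are
adjacent iff $S(Y_u)\land S(Y_v)\impl T$ fails at the root. Apply
Proposition~\ref{code}.\qed
\end{proof}

\begin{theorem}\label{nocd}
$\Qm L$ is undecidable for every intermediate logic $L$ which does not have
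finite type. In particular, $\Qm\lo{LC}$ is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
If $L$ has finite depth, use Theorem~\ref{main}. Otherwise $L$ is valid on all
chains by (F2), and the claim follows from Lemma~\ref{lc} and
Proposition~\ref{code}.\qed
\end{proof}

\end{document}
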